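\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Two variants of a problem of P. Hall on concise words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_w$ denote the set of values of a word $w$ in a group $G$, and $w(G)$ the subgroup they generate. The word is concise if the finiteness of $G_w$ always forces $w(G)$ to be finite, and semiconcise if it always forces $[w(G),G]$ to be finite. We prove that there is a semiconcise word which is not concise. We also prove that the conciseness problem for residually finite groups has a negative answer for first-order formulae: a counterexample is given by a positive existential formula in a finitely generated torsion-free nilpotent group of class $3$.
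\end{abstract}
\maketitle

\section{Introduction}

A word $w$ is called \emph{concise} in a class of groups if, for $G$ in the class, the verbal subgroup $w(G)$ is finite as soon as the set $G_w$ of values of $w$ is finite. P. Hall asked whether every word is concise in the class of all groups. Merzlyakov \cite{M} proved that every word is concise in linear groups, but Ivanov \cite{I} showed that the general answer is negative. For residually finite groups the problem is still open (see Section 1.4 of \cite{S2}), and it is not solved here. We deal with two variants of it.

In \cite{DST} Delizia, Shumyatsky and Tortora call a word $w$ \emph{semiconcise} if $[w(G),G]$ is finite whenever $G_w$ is finite, and they show that not every word has this property. All concise words have it. So do the Engel words, by a result of Fern\'andez-Alcober, Morigi and Traustason \cite{FMT}, although their conciseness is not known in general. The problem of whether semiconciseness is really weaker than conciseness is left open in \cite{DST}. Our first result settles it.

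\begin{thmA}
There exists a semiconcise word which is not concise.
\end{thmA}

The group that witnesses the failure of conciseness is Ivanov's. What we add is the following criterion, which allows us to modify his word without changing its values in that group.

\begin{thmB}
Let $w$ be a word, and suppose that there is no prime $p$ for which $w$ is a law in the wreath product $\Z\wr C_p$. Then $w$ is semiconcise.
\end{thmB}

Since $\Z\wr C_p$ has finite quotients which are not nilpotent, Theorem B applies to every word $w$ such that all finite groups satisfying the law $w$ are nilpotent. In particular, it recovers the semiconciseness of the Engel words.

Theorem A leads to two further questions:
\begin{enumerate}
\item Delizia, Gaeta and Monetta \cite{DGM} introduce a hierarchy of conditions, in which $[w(G),G]$ is replaced by a longer commutator $[w(G),G,\ldots,G]$. Do these give still larger classes of words?
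\item In residually finite groups, is it easier to prove that all words are semiconcise than that all words are concise?
\end{enumerate}
Neither is the case. In Proposition \ref{collapse} we show that each of the longer conditions is equivalent to semiconciseness, even if the length is allowed to depend on $G$. So the hierarchy has exactly two levels. In Proposition \ref{rf} we show that the two assertions in the second question are equivalent.

The other variant is due to Conte and Petschick \cite{CP}. A first-order formula $\varphi(x)$ of the language of groups, without parameters, is \emph{concise} in a class of groups if, for $G$ in the class, the set $G_\varphi$ of elements satisfying $\varphi$ generates a finite subgroup whenever it is finite. Words correspond to the formulae $\exists\bar y\,(x=w(\bar y))$. It is proved in \cite{CP} that all formulae are concise in abelian groups, that existential formulae are concise in torsion-free nilpotent groups of class $2$, and that many formulae are concise in residually finite groups. We show that the problem for residually finite groups has a negative answer as soon as the variables of the word may be required to satisfy some equations.

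\begin{thmC}
There exist a finitely generated torsion-free nilpotent group $G$ of class $3$, an element $z\ne1$ of $G$, and a formula
\[
\varphi(x):\qquad \exists\bar y\,\big(x=w(\bar y)\wedge r_1(\bar y)=1\wedge\dots\wedge r_s(\bar y)=1\big)
\]
such that $z\in G_\varphi\subseteq\{1,z,z^{-1}\}$. In particular, $\varphi$ is concise neither in residually finite groups nor in linear groups.
\end{thmC}

By the second result of \cite{CP} just quoted, the class of $G$ cannot be lowered.

\section{The results}

We write $[a,b]=a^{-1}b^{-1}ab$, commutators and Lie products are left-normed, and $[A,\,_mB]$ stands for $[A,B,\ldots,B]$ with $m$ copies of $B$. When no class of groups is mentioned, conciseness and semiconciseness refer to the class of all groups.

We begin with a standard consequence of Schur's theorem, according to which a group whose center has finite index has finite derived subgroup (10.1.4 in \cite{R}).

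\begin{lemma}\label{lattice}
Suppose that $G_w$ is finite and put $W=w(G)$. Then $C_G(W)$ has finite index in $G$, the elements of finite order of $W$ form a finite normal subgroup $T$ of $G$, and $W/T$ is free abelian of finite rank.
\end{lemma}

\begin{proof}
The group $G$ permutes the finite set $G_w$ by conjugation, and the kernel of this action is $C_G(W)$. Hence $|W:Z(W)|$ is finite, and so is $W'$. As $W/W'$ is a finitely generated abelian group, the remaining assertions follow.
\end{proof}

The only deep result that we need is the theorem of Ivanov \cite{I} (see also \S39 of \cite{O}), in the following form.

\begin{theorem}\label{ivanov}
There exist a word $v(x_1,x_2)$, a positive integer $e$ and a group $I$ such that $Z(I)$ is infinite cyclic, $I/Z(I)$ has exponent dividing $e$, and $v$ takes exactly two values in $I$, namely $1$ and a generator of $Z(I)$.
\end{theorem}

The next proposition is Theorem B.

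\begin{proposition}\label{criterion}
Let $G$ be a group such that $G_w$ is finite and $[w(G),G]$ is infinite. Then $w$ is a law in $\Z\wr C_p$ for some prime $p$.
\end{proposition}

\begin{proof}
Write $w=w(x_1,\ldots,x_k)$ and $W=w(G)$. Both hypotheses pass to the quotient by a finite normal subgroup. By Lemma \ref{lattice}, we may therefore assume that $W$ is free abelian and that $G$ induces a nontrivial finite group of automorphisms on it. Choose $g\in G$ inducing an automorphism of prime order $p$, and $b\in W$ such that $a=[b,g]\ne1$. We regard $W$ as a module over $\Z[t,t^{-1}]$, with $t$ acting as conjugation by $g$. Then $a=b^{t-1}$ is annihilated by the cyclotomic polynomial $\Phi_p=1+t+\dots+t^{p-1}$. Since $\Phi_p$ is monic and irreducible over $\Q$ and $W$ is torsion-free, the annihilator of $a$ is exactly the ideal generated by $\Phi_p$.

Let $e_i$ be the exponent sum of $x_i$ in $w$. If we replace $x_i$ by $a^j$ and the other variables by $1$, we see that $a^{je_i}\in G_w$ for every integer $j$. Since $a$ has infinite order, it follows that $e_i=0$ for all $i$.

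Now fix integers $n_1,\ldots,n_k$. By collecting the powers of $h$ to the left, we find Laurent polynomials $f_1,\ldots,f_k\in\Z[t,t^{-1}]$ such that
\begin{equation}\label{collect}
w(h^{n_1}a_1,\ldots,h^{n_k}a_k)=a_1^{f_1(h)}\cdots a_k^{f_k(h)}
\end{equation}
for every element $h$ of an arbitrary group and all $a_1,\ldots,a_k$ in an abelian normal subgroup of that group. No power of $h$ remains in front, because the exponent sums vanish. For the same reason, $f_i(1)=0$.

Apply (\ref{collect}) in $G$ with $h=g$, $a_i=a^j$ and $a_\ell=1$ for $\ell\ne i$. We obtain that all powers of $a^{f_i(g)}$ lie in the finite set $G_w$. Hence $a^{f_i(g)}=1$, and $\Phi_p$ divides $f_i$. Together with $f_i(1)=0$, this shows that $t^p-1$ divides $f_i$ for every $i$.

Finally, apply (\ref{collect}) in $\Z\wr C_p$, with $h$ a generator of $C_p$ and $a_1,\ldots,a_k$ in the base group. The right-hand side is trivial, since $h^p=1$. As $n_1,\ldots,n_k$ were arbitrary, $w$ is a law in this group.
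\end{proof}

Theorem A is contained in the following corollary.

\begin{cor}\label{example}
Let $v$ and $e$ be as in Theorem \ref{ivanov}. Then the word
\[
w=v(x_1,x_2)\,[x_3^e,x_4]
\]
is semiconcise and is not concise.
\end{cor}

\begin{proof}
All $e$-th powers are central in $I$, so $I_w=I_v$. This set has two elements and generates an infinite group. Thus $w$ is not concise.

Now let $p$ be any prime. In $\Z\wr C_p$, let $a$ generate one of the coordinate subgroups of the base group and let $h$ generate $C_p$. Then $w(1,1,a,h)=a^{-e}(a^h)^e\ne1$. By Proposition \ref{criterion}, $w$ is semiconcise.
\end{proof}

We turn to the two questions in the introduction. In the next statement, $y_1,y_2,\ldots$ are variables which do not occur in $w$.

\begin{proposition}\label{collapse}
Let $w$ be a word and let $m\ge1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $w$ is semiconcise.
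\item[(ii)] The word $[w,y_1,\ldots,y_m]$ is concise.
\item[(iii)] Whenever $G_w$ is finite, $[w(G),\,_mG]$ is finite.
\item[(iv)] Whenever $G_w$ is finite, $[w(G),\,_nG]$ is finite for some $n\ge1$, which may depend on $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i). Since concise words are semiconcise, in order to obtain (ii) it suffices to prove that $u=[w,y_1]$ is concise. Let $G_u$ be finite. All values of $u$ are already taken in some finitely generated subgroup, so we may assume that $G=\langle g_1,\ldots,g_r\rangle$. If $a,b\in G_w$ satisfy $[a,g_i]=[b,g_i]$ for every $i$, then $ab^{-1}\in Z(G)$. Hence $w$ takes finitely many values in $G/Z(G)$. Put $U=u(G)=[w(G),G]$. By (i), the index $|U:U\cap Z(G)|$ is finite.

Let $T$ be the finite subgroup of $U$ given by Lemma \ref{lattice}, applied to $u$. The group $U/T$ is free abelian and $G$ centralizes a subgroup of finite index in it, so $U/T$ is central in $G/T$. Consequently
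\[
[a,g]^j\equiv[a,g^j]\pmod T
\]
for all $a\in G_w$, $g\in G$ and $j\in\Z$. The right-hand side takes finitely many values, and therefore $[a,g]\in T$. Thus $U=T$ is finite, which proves (ii).

If $G_w$ is finite then so is the set of values of $[w,y_1]$, because $[a,g]=a^{-1}a^g$. By induction the same holds for $[w,y_1,\ldots,y_m]$, whose verbal subgroup is $[w(G),\,_mG]$. So (ii) implies (iii), which clearly implies (iv).

Finally, assume (iv), let $G_w$ be finite, and let $W$ and $T$ be as in Lemma \ref{lattice}. Then $[W,\,_nG]\le T$. Hence every element of $G$ acts on $W/T$ as an integral matrix which is both unipotent and of finite order, that is, as the identity. It follows that $[W,G]\le T$, and (i) holds.
\end{proof}

In order to answer the second question we make the values of a word noncentral by passing to a wreath product. This device is applied to Ivanov's group in \cite{BKS} and \cite{DST}.

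\begin{proposition}\label{rf}
Every word is concise in residually finite groups if and only if every word is semiconcise in residually finite groups.
\end{proposition}

\begin{proof}
One implication is trivial. For the other, suppose that $G$ is residually finite, $G_w$ is finite and $w(G)$ is infinite. Choose a normal subgroup $N$ of finite index modulo which the elements of $G_w$ are distinct, and put $q=|G:N|+1$. Then $g^q\equiv g\pmod N$ for every $g\in G$, and so
\begin{equation}\label{powers}
w(g_1^q,\ldots,g_k^q)=w(g_1,\ldots,g_k)\qquad\text{for all }g_1,\ldots,g_k\in G.
\end{equation}

Let $u=w(x_1^q,\ldots,x_k^q)$ and $H=G\wr C_q$. The group $H$ is residually finite, because its base group is residually finite and has finite index. All $q$-th powers in $H$ lie in the base group. Hence every value of $u$ is a $q$-tuple of elements of $G_w$, and $H_u$ is finite. By (\ref{powers}), $u(H)$ contains $(a,1,\ldots,1)$ for every $a\in w(G)$. Then $[u(H),H]$ contains all the elements $(a^{-1},a,1,\ldots,1)$ and is infinite.
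\end{proof}

The proof of Theorem C rests on a nilpotent Lie algebra whose center cannot be rescaled. That nilpotent Lie algebras may lack scaling automorphisms has been known since the work of Dixmier and Lister \cite{DL}. Here we need to control all endomorphisms, and for this reason we construct an example with one-dimensional center.

Let $L$ be the vector space over $\Q$ with basis $a_1,\ldots,a_4$, $b_1,\ldots,b_4$, $c_1,\ldots,c_4$, $z$. We define an alternating product on $L$ by
\[
[a_i,a_j]=(i-j)(c_1+c_2+c_3+c_4),\quad [b_i,a_i]=c_i,\quad [c_i,a_i]=z,\quad [b_1,b_2]=z,
\]
for $1\le i,j\le4$. The products of basis elements which are not determined by these rules are zero.

\begin{lemma}\label{lie}
The algebra $L$ is a nilpotent Lie algebra of class $3$ with center $\Q z$, and every endomorphism of $L$ maps $z$ to $0$, $z$ or $-z$.
\end{lemma}

\begin{proof}
Up to interchanging the first two entries, the only nonzero products of three basis elements are
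\begin{equation}\label{triple}
[a_i,a_j,a_k]=(i-j)z\quad(i\ne j)\qquad\text{and}\qquad [b_i,a_i,a_i]=z.
\end{equation}
The Jacobi identity need only be checked on three distinct basis elements, where it reduces to $(i-j)+(j-k)+(k-i)=0$. So $L$ is a Lie algebra, and it has class $3$. Its derived algebra $L'$ is spanned by the $c_i$ and $z$, and the centralizer $C$ of $L'$ is spanned by $L'$ and the $b_i$. Note that $[C,C]=\Q z$. For an element $c=\sum_i s_ib_i+\sum_i t_ic_i+tz$ of $C$, we have
\begin{equation}\label{action}
[c,a_i]=s_ic_i+t_iz.
\end{equation}
Since the center of $L$ lies in $C$, it is equal to $\Q z$.

Let $\theta$ be an endomorphism with $\theta(z)\ne0$. Every nonzero ideal of a nilpotent Lie algebra meets the center nontrivially, so $\theta$ is injective, and hence an automorphism. Thus $\theta(z)=\mu z$ for some $\mu\in\Q^\times$, and $\theta$ preserves $L'$ and $C$.

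Multiplication by an element $c\in C$ induces a linear map $L/C\to L'/\Q z$. By (\ref{action}), this map has rank $1$ if and only if $c$ is congruent modulo $L'$ to a nonzero multiple of some $b_i$. In that case its kernel $K_i$ is spanned by the images of the $a_j$ with $j\ne i$. It follows that $\theta$ permutes the four subspaces $\Q b_i+L'$, and so $\sigma=\theta^{24}$ preserves each of them. Then $\sigma$ also preserves each $K_i$, and therefore each of the lines $\bigcap_{j\ne i}K_j$. Hence there are nonzero rational numbers $\alpha_i$ and $\beta_i$ such that
\[
\sigma(a_i)\equiv\alpha_ia_i\pmod C,\qquad \sigma(b_i)\equiv\beta_ib_i\pmod{L'},\qquad \sigma(z)=\lambda z,
\]
where $\lambda=\mu^{24}$.

Let $i,j,k$ be distinct. By (\ref{action}), the product $[\sigma(a_i),\sigma(a_j)]$ differs from $\alpha_i\alpha_j[a_i,a_j]$ by a linear combination of $c_i$, $c_j$ and $z$, and these three elements commute with $\sigma(a_k)$. So applying $\sigma$ to the first equality in (\ref{triple}) gives $\alpha_i\alpha_j\alpha_k=\lambda$. As this holds for all triples of distinct indices in $\{1,2,3,4\}$, the $\alpha_i$ have a common value $\alpha$, and $\lambda=\alpha^3$.

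The second equality in (\ref{triple}) gives $\beta_i\alpha^2=\lambda$, whence $\beta_i=\alpha$. Finally, from $[b_1,b_2]=z$ we get $\lambda=\beta_1\beta_2=\alpha^2$. Therefore $\alpha=1$ and $\mu^{24}=\lambda=1$. Since $\mu$ is rational, $\mu=\pm1$.
\end{proof}

We pass to groups by means of the Mal'cev correspondence (see Chapter 6 of \cite{S1}), in the following form. A finite-dimensional nilpotent Lie algebra $L$ over $\Q$ is a torsion-free nilpotent group under the Baker--Campbell--Hausdorff product, and the inverse of $x$ is $-x$. The subgroup $G$ generated by a basis of $L$ has the same class as $L$, and every endomorphism of $G$ is the restriction of an endomorphism of the Lie algebra $L$. We can now prove Theorem C.

\begin{theorem}\label{formula}
Let $G$ be the group generated by the given basis of the Lie algebra in Lemma \ref{lie}. Then there is a formula $\varphi$ of the form described in Theorem C such that $z\in G_\varphi\subseteq\{1,z,z^{-1}\}$.
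\end{theorem}

\begin{proof}
Being finitely generated and nilpotent, $G$ has a finite presentation, say with generators $g_1,\ldots,g_n$ and relators $r_1,\ldots,r_s$. Write $z=w(g_1,\ldots,g_n)$ and let $\varphi(x)$ be the formula
\[
\exists y_1\ldots\exists y_n\,\big(x=w(\bar y)\wedge r_1(\bar y)=1\wedge\dots\wedge r_s(\bar y)=1\big).
\]
The solutions in $G$ of $r_1=\dots=r_s=1$ are precisely the images of $(g_1,\ldots,g_n)$ under the endomorphisms of $G$. Hence $G_\varphi$ is the set of images of $z$ under these endomorphisms. It contains $z$, and by Lemma \ref{lie} it is contained in $\{1,z,z^{-1}\}$.
\end{proof}

The element $z$ has infinite order, and finitely generated torsion-free nilpotent groups are residually finite and linear over $\Z$ (see \cite{S1}). This gives the last assertion of Theorem C.

\begin{thebibliography}{99}

\bibitem{BKS} S. Brazil, A. Krasilnikov and P. Shumyatsky, \emph{Groups with bounded verbal conjugacy classes}, J. Group Theory \textbf{9} (2006), 127--137.

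\bibitem{CP} M. Conte and J. M. Petschick, \emph{Conciseness of first-order formulae}, arXiv preprint, 2025.

\bibitem{DGM} C. Delizia, M. Gaeta and C. Monetta, \emph{On generalized concise words}, arXiv preprint.

\bibitem{DST} C. Delizia, P. Shumyatsky and A. Tortora, \emph{On semiconcise words}, J. Group Theory \textbf{23} (2020), 629--639.

\bibitem{DL} J. Dixmier and W. G. Lister, \emph{Derivations of nilpotent Lie algebras}, Proc. Amer. Math. Soc. \textbf{8} (1957), 155--158.

\bibitem{FMT} G. A. Fern\'andez-Alcober, M. Morigi and G. Traustason, \emph{A note on conciseness of Engel words}, Comm. Algebra \textbf{40} (2012), 2570--2576.

\bibitem{I} S. V. Ivanov, \emph{P. Hall's conjecture on the finiteness of verbal subgroups}, Izv. Vyssh. Uchebn. Zaved. Mat. (1989), no. 6, 60--70.

\bibitem{M} Yu. I. Merzlyakov, \emph{Verbal and marginal subgroups of linear groups}, Dokl. Akad. Nauk SSSR \textbf{177} (1967), 1008--1011.

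\bibitem{O} A. Yu. Ol'shanskii, \emph{Geometry of defining relations in groups}, Kluwer, Dordrecht, 1991.

\bibitem{R} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, New York, 1996.

\bibitem{S1} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.

\bibitem{S2} D. Segal, \emph{Words: notes on verbal width in groups}, London Math. Soc. Lecture Note Ser. 361, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
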